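\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.0cm, bottom=3.0cm, inner=3.0cm, outer=3.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Linear Bonnet-Myers bounds for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove diameter bounds for distance-regular graphs which are linear in the valency $k$. First, a single isometric cycle of length $2r+2$ forces the diameter to be at most $rk$. A refined form of this bound is sharp for hypercubes and doubled Odd graphs. Second, let $s$ be the least distance at which geodesics are not unique. Every triangle-free distance-regular graph of valency $k\ge k_0(s)$ has diameter at most $(s-1)k$, with equality only for the hypercube. The same holds if $c_2\ge2$ or $a_1\le k^{1/7}$. For these graphs, this lowers the exponent $1.441$ in the bound of Bang, Hiraki and Koolen to the optimal value $1$.
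\end{abstract}
\maketitle

\section{Introduction}

By the Bonnet-Myers theorem \cite{Myers}, the local geometry of a positively curved manifold limits its diameter. Liu, M\"unch and Peyerimhoff \cite{LMP} found a sharp analogue for graphs: maximal degree $k$ and Bakry-\'Emery curvature at least $K>0$ imply a diameter of at most $2k/K$. Equality holds only for the hypercube \cite{LMP2}. This curvature only detects cycles of length three and four, and a $k$-regular graph without such cycles has curvature $2-k$. It is natural to ask whether longer cycles also force a diameter bound that is linear in $k$.

The classical setting for this question is that of distance-regular graphs. Let $D$ be the diameter, and let $s$ be the least distance at which two vertices are joined by more than one geodesic. For triangle-free graphs, $s$ is comparable to the girth (see \cite[Section~8]{DKT}). Terwilliger obtained bounds linear in $k$ for bipartite graphs \cite{Ter82}, for even girth \cite{Ter83}, and for graphs with an induced quadrangle \cite{Ter85}. The first general bound, due to Ivanov \cite{Ivanov}, is exponential in $k$. Hiraki and Koolen \cite{HK} made it polynomial, and in 2006 Bang, Hiraki and Koolen \cite{BHK} reached the order $sk^{\alpha}$ with $\alpha\approx1.441$. To our knowledge, this exponent has not been improved, even for triangle-free graphs. Recent work \cite{NP,CL,Chen}, partly based on curvature and on \cite{LMP}, gives linear bounds under restrictions on the intersection numbers. We review it in Subsection~2.3.

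In this article, we obtain the optimal exponent and the optimal leading constant for all triangle-free distance-regular graphs, and for large classes of graphs with triangles. The proof rests on a dichotomy. If odd cycles of length $2s-1$ are not too frequent, then an even cycle supplies a gradient estimate which plays the role of positive curvature. If they are frequent, then the second eigenvalue is too small for the graph to be long.

\subsection{Organization of the paper and main results}

Subsection~1.2 fixes the notation and introduces pairs of \emph{opposite edges}. Antipodal edges of an isometric even cycle are the basic example. Section~2 contains two diameter bounds.

The first bound (Theorem~\ref{thm:opposite}) holds for every distance-regular graph having one pair of opposite edges at distance $r$. It reads
$$
D\le \frac{2k\sum_{j=1}^r j\,k_j}{\sum_{j=1}^r(a_j+2c_j)k_j}\le rk,
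$$
where $k_j$ is the size of a sphere of radius $j$.

The second bound (Theorem~\ref{thm:main}) is our main result, and it assumes nothing about opposite edges. If the graph is triangle-free, or more generally if $a_1\le k^{1/7}$ or $c_2\ge2$, then
$$
D\le (s-1)k\qquad\text{whenever }k\ge(20s)^{20s},
$$
with equality only for the hypercube. Consequently, these graphs satisfy $D\le C(s)k$ for all $k$, and for each $s$ only finitely many of them violate $D\le(s-1)k$ (Corollary~\ref{cor:linear}).

Subsection~2.3 compares the results with earlier ones. We do not obtain a linear bound for all distance-regular graphs, and Remark~\ref{rem:open} describes the class that is left.

\subsection{Setup and notations}

All graphs are finite, simple and connected. We write $d$ for the combinatorial distance, $D$ for the diameter, and $S_j(x)$, $B_j(x)$ for the sphere and the ball of radius $j$ around $x$. The Laplacian is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$.

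\begin{defn}[Distance-regularity]
A graph is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $d(x,y)=i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbors in $S_{i-1}(x)$, $S_i(x)$ and $S_{i+1}(x)$, respectively. Its \emph{valency} is $k=b_0=a_i+b_i+c_i$. Its \emph{branching distance} is $s:=\min\{i:c_i\ge2\}$.
\end{defn}

Throughout, $G$ is distance-regular with $k\ge3$ and $c_D\ge2$, so that $2\le s\le D$. We use the following standard facts from \cite[Section~4.1]{BCN}. One has
\begin{equation}\label{eq:monotone}
c_i\le c_{i+1},\qquad b_i\ge b_{i+1},\qquad c_i\le b_j\quad\text{if } i+j\le D.
\end{equation}
The numbers $k_i:=|S_i(x)|$ and $p^h_{ij}:=|S_i(x)\cap S_j(y)|$, where $d(x,y)=h$, do not depend on the chosen vertices. They satisfy
\begin{equation}\label{eq:counts}
k_ib_i=k_{i+1}c_{i+1},\qquad k_hp^h_{ij}=k_ip^i_{hj},\qquad
p^1_{i,i+1}=\frac{k_ib_i}{k},\qquad p^1_{ii}=\frac{k_ia_i}{k}.
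\end{equation}
For $F:\{0,\dots,D\}\to\mathbb R$, the Laplacian of $x\mapsto F(d(o,x))$ is $x\mapsto LF(d(o,x))$, where
$$
LF(j):=b_j\big(F(j+1)-F(j)\big)-c_j\big(F(j)-F(j-1)\big)
$$
and $c_0=b_D=0$. If $c_2=1$, then the neighbors of any vertex induce a disjoint union of cliques of order $a_1+1$.

\begin{defn}[Opposite edges]
Let $r\ge1$. Two edges $xy$ and $x'y'$ are \emph{opposite at distance $r$} if
$$
d(x,x')=d(y,y')=r\qquad\text{and}\qquad d(x,y')=d(y,x')=r+1.
$$
\end{defn}

Antipodal edges of an isometric cycle of length $2r+2$ are opposite at distance $r$. For $r=1$, opposite edges are the opposite sides of an induced quadrangle. A double count shows that opposite edges can only be absent if $a_r$ is large.

\begin{lemma}[Existence of opposite edges]\label{lem:existence}
Let $1\le r<D$.
\begin{enumerate}[(i)]
\item If $G$ has opposite edges at distance $r$, then $c_{r+1}>c_r$.
\item If $G$ has no opposite edges at distance $r$, then $a_r^2\ge b_r(c_{r+1}-c_r)$.
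\item If $s\ge3$ and $a_{s-1}=a_1$, then $G$ has opposite edges at distance $s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an edge $xy$ and put $P:=S_r(x)\cap S_{r+1}(y)$ and $Q:=S_r(x)\cap S_r(y)$. A vertex $z\in P$ has $c_{r+1}$ neighbors in $S_r(y)$, and exactly $c_r$ of them lie in $S_{r-1}(x)$. Each of the other $c_{r+1}-c_r$ neighbors $w$ either lies in $Q$, or lies in $S_{r+1}(x)$. In the latter case $xy$ and $zw$ are opposite, and all edges opposite to $xy$ at distance $r$ arise in this way. This proves (i).

Without opposite edges, there are $|P|(c_{r+1}-c_r)$ edges between $P$ and $Q$. A vertex of $Q$ has at most $a_r$ neighbors in $P$, so (ii) follows from \eqref{eq:counts}.

For (iii), let $r=s-1\ge2$. It suffices to exclude an edge $zw$ with $z\in P$ and $w\in Q$. Let $x,x_1,\dots,x_{r-1},w$ be the geodesic from $x$ to $w$. Since $c_r=1$, the $a_1$ common neighbors of $x$ and $x_1$ lie in $S_r(w)$. Since $a_r=a_1$, they are all the neighbors of $x$ in $S_r(w)$. Hence $y\sim x_1$, and in the same way $z\sim x_{r-1}$. This gives $d(y,z)\le r$, a contradiction.
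\end{proof}

\section{Bonnet-Myers via opposite edges and via the second eigenvalue}

The first subsection treats graphs with opposite edges. The second treats graphs without them and proves the main theorem. The third discusses related bounds.

\subsection{Diameter bounds and opposite edges}

The proof in \cite{LMP} plays a gradient estimate against the time integral of the heat semigroup. We follow this pattern, with the integral replaced by the Green function that vanishes on the sphere $S_D(o)$. We pair it with the distance from $o$ and sum over all $o$. By distance-regularity, the resulting kernel is radial. A gradient estimate on one pair of edges therefore holds everywhere.

\begin{theorem}[Diameter bounds from opposite edges]\label{thm:opposite}
Suppose that $G$ has opposite edges at distance $r$. Then
\begin{equation}\label{eq:opposite}
D\le \frac{2k\sum_{j=1}^r j\,k_j}{\sum_{j=1}^r(a_j+2c_j)k_j}.
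\end{equation}
In particular, $D\le 2rk/(k-b_r)$ and $D\le rk$. The last inequality is strict unless $r=1$ and $a_1=0$.
\end{theorem}

\begin{proof}
We set
$$
g(j):=\sum_{i=j}^{D-1}\frac{k}{k_ib_i},\qquad 0\le j\le D.
$$
From \eqref{eq:counts}, we get $Lg(0)=-k$, $Lg(D)=k/k_D$, and $Lg(j)=0$ for $0<j<D$. Moreover, every edge $xy$ satisfies
\begin{equation}\label{eq:variation}
\sum_o\big|g(d(o,x))-g(d(o,y))\big|=\sum_{i=0}^{D-1}2p^1_{i,i+1}\frac{k}{k_ib_i}=2D.
\end{equation}
The sum $\sum_o g(d(o,v))\,d(o,w)$ depends only on $j=d(v,w)$, and we denote it by $\gamma(j)$. Applying the Laplacian in the variable $v$ gives
$$
L\gamma(j)=-kj+\frac{k}{k_D}\sum_{o\in S_D(v)}d(o,w)\ge k(D-2j),
$$
because $d(o,w)\ge D-j$ for $o\in S_D(v)$. We multiply by $k_j$ and sum over $j\le r$. The left-hand side telescopes, and so
\begin{equation}\label{eq:lower}
k_rb_r\big(\gamma(r+1)-\gamma(r)\big)\ge kD|B_r(v)|-2k\sum_{j=1}^r j\,k_j .
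\end{equation}

Now let $xy$ and $x'y'$ be opposite at distance $r$. Since $x'\sim y'$, equation \eqref{eq:variation} yields the gradient estimate
\begin{equation}\label{eq:upper}
2\big(\gamma(r+1)-\gamma(r)\big)
=\sum_o\big(g(d(o,x))-g(d(o,y))\big)\big(d(o,y')-d(o,x')\big)\le2D.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give
$$
D\big(k|B_r(v)|-k_rb_r\big)\le2k\sum_{j=1}^r j\,k_j.
$$
The bracket is twice the number of edges inside $B_r(v)$, which equals $\sum_{j=1}^r(a_j+2c_j)k_j$. This proves \eqref{eq:opposite}. The bracket is also at least $(k-b_r)|B_r(v)|$, whence $D\le2rk/(k-b_r)$. The remaining claims follow from $a_j+2c_j\ge2$ and $j\le r$.
\end{proof}

Equality holds in \eqref{eq:opposite} for the hypercube, where $r=1$ and $D=k$. It also holds for the doubled Odd graph, which is induced on the two middle layers of the $(2k-1)$-dimensional hypercube. There $r=2$, $s=3$ and $D=2k-1$.

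\begin{corollary}[Linear bounds for every valency]\label{cor:everyk}
We have $D\le(s-1)k$ under each of the following conditions.
\begin{enumerate}[(a)]
\item $a_{s-1}^2<b_{s-1}(c_s-1)$.
\item $s\ge3$ and $a_{s-1}=a_1$.
\item $G$ contains an isometric even cycle of length at most $(s-1)\sqrt k+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $m:=s-1$. If $G$ has opposite edges at distance $m$, then Theorem~\ref{thm:opposite} applies. By Lemma~\ref{lem:existence}, this covers (a) and (b). Otherwise, the same lemma gives $a_m^2\ge b_m=k-1-a_m$, and hence
\begin{equation}\label{eq:alarge}
k-b_m=a_m+1\ge\sqrt k.
\end{equation}
Let the cycle in (c) have length $2r+2$. Then $r\ge m$ by Lemma~\ref{lem:existence}(i). Thus $D\le2rk/(k-b_r)\le2r\sqrt k\le mk$.
\end{proof}

\subsection{Diameter bounds without opposite edges}

Let $\theta$ be the second largest eigenvalue of the adjacency matrix of $G$. Suppose that $G$ is long and has no opposite edges at distance $s-1$. We will estimate $\theta$ in two incompatible ways. From below, we show that $c_i$ becomes large, that this makes $k-b_i$ a fixed proportion of $k$, and that $\theta$ is then a fixed proportion of $k$ as well. From above, we show that \eqref{eq:alarge} makes $\theta/k$ small.

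The growth of $c_i$ comes from two known results.

\begin{theorem}[see \cite{Koolen} for (i) and \cite{BHK} for (ii)]\label{thm:known}
Every distance-regular graph has the following properties.
\begin{enumerate}[(i)]
\item If $c_j>c_{j-1}$, then $c_j\ge c_p+c_{j-p}$ for $0<p<j$.
\item If $c_p>1$ and $D\ge3p$, then $c_{2p-1}>c_p$.
\end{enumerate}
\end{theorem}

These are also the ingredients of the diameter bound in \cite{BHK}. We need them in the following form.

\begin{lemma}[Growth of $c_j$]\label{lem:growth}
For $1\le j\le D/3$, we have $c_j\ge(j/(2s))^{2/3}$.
\end{lemma}

\begin{proof}
Call $j$ a \emph{jump} if $c_j>c_{j-1}$. We prove the claim by induction, together with the stronger bound $c_j\ge(j/s)^{2/3}$ for jumps. Both are trivial for $j\le s$.

Let $j>s$, and let $p\ge s$ be the largest jump below $j$. Then $c_p=c_{j-1}$, so $j<2p$ by Theorem~\ref{thm:known}(ii). This gives $c_j\ge c_p\ge(p/s)^{2/3}\ge(j/(2s))^{2/3}$. If $j$ is a jump, then Theorem~\ref{thm:known}(i) gives, with $t:=p/j\in[\frac12,1]$,
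$$
c_j\ge c_p+c_{j-p}\ge\Big(\frac js\Big)^{2/3}\bigg(t^{2/3}+\Big(\frac{1-t}2\Big)^{2/3}\bigg).
$$
The last factor is concave in $t$ and is at least $1$ at both endpoints.
\end{proof}

The next lemma is a second moment argument. Each neighbor of $x$ in the direction of $o$ offers a shortcut to a proportion $a_m/k$ of the sphere $S_m(x)$. By distance-regularity, these shortcuts are only weakly correlated.

\begin{lemma}[Covering a sphere by shortcuts]\label{lem:covering}
Let $m:=s-1\ge2$. Suppose that $b_1\ge3k/4$ and $a_m^2\ge b_m(c_s-1)$. If $i+m\le D$ and $c_ia_m\ge(a_1+1)k$, then
$$
k-b_{i+m}\ge\frac{k}{5m}.
$$
\end{lemma}

\begin{proof}
Let $d(x,w)=m$. There are $a_m^2+b_mc_s+b_{m-1}$ walks of length two from $x$ to $S_m(w)$, and $k$ of them end at $x$. Since $c_s\le2(c_s-1)$, it follows that $p^m_{2,m}\le a_m^2+b_mc_s\le3a_m^2$. Using $k_2=kb_1$ and \eqref{eq:counts}, we obtain
\begin{equation}\label{eq:pairs}
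p^2_{mm}=\frac{k_m\,p^m_{2,m}}{kb_1}\le4k_m\Big(\frac{a_m}k\Big)^2.
\end{equation}

Now let $d(o,x)=i$. Since $c_2=1$, the neighbors of $x$ in $S_{i-1}(o)$ contain a set $C$ of pairwise non-adjacent vertices with $|C|\ge c_i/(a_1+1)$. Then $t:=|C|a_m/k\ge1$. For $z\in S_m(x)$, let $N(z)$ be the number of $v\in C$ with $d(v,z)=m$. By \eqref{eq:counts} and \eqref{eq:pairs},
$$
\sum_{z\in S_m(x)}N(z)=tk_m,\qquad
\sum_{z\in S_m(x)}N(z)^2\le tk_m+|C|^2p^2_{mm}\le5t^2k_m.
$$
By Cauchy-Schwarz, at least $k_m/5$ vertices $z\in S_m(x)$ have $N(z)>0$. Each of them satisfies $d(o,z)\le i-1+m$.

On the other hand, $c_m=1$ implies that exactly $b_ib_{i+1}\cdots b_{i+m-1}$ vertices of $S_m(x)$ lie in $S_{i+m}(o)$. Hence
$$
b_{i+m}^m\le\tfrac45k_m\le\tfrac45k^m,
$$
and Bernoulli's inequality gives the claim.
\end{proof}

\begin{lemma}[Lower bound for $\theta$]\label{lem:thetalower}
If $j+3\le D/2$, then $\theta\ge(k-b_j)/2$.
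\end{lemma}

\begin{proof}
The distinct eigenvalues of $G$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_ic_{i+1}}$ \cite[Section~4.1]{BCN}. Let $i\in\{j,j+3\}$. Then $b_i\ge c_i$ by \eqref{eq:monotone}. So the principal block on $\{i,i+1\}$ has an eigenvalue of size at least
$$
\max\big\{a_i,\sqrt{b_ic_{i+1}}\big\}\ge\max\{a_i,c_i\}\ge\frac{k-b_j}2.
$$
The principal submatrix on $\{j,j+1,j+3,j+4\}$ is the direct sum of these two blocks. The claim follows by interlacing.
\end{proof}

For the upper bound, we use the standard representation of $G$ belonging to $\theta$ \cite[Section~4.4]{BCN}. It assigns to each vertex $x$ a unit vector $\hat x$ such that $\langle\hat x,\hat y\rangle=u_{d(x,y)}$, where $u_0=1$, $u_1=\theta/k$ and
\begin{equation}\label{eq:cosines}
c_ju_{j-1}+a_ju_j+b_ju_{j+1}=\theta u_j.
\end{equation}
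Put $\delta_j:=u_j-u_{j+1}$ for $j<D$, so that $\delta_0>0$. The triangle inequality along a geodesic gives
\begin{equation}\label{eq:triangle}
1-u_j\le j^2\delta_0.
\end{equation}
Equation \eqref{eq:cosines} can be written as $b_j\delta_j=c_j\delta_{j-1}+k\delta_0u_j$. By induction, this shows
\begin{equation}\label{eq:increments}
\delta_j\ge\delta_0u_j\qquad\text{whenever } u_1,\dots,u_j\ge0.
\end{equation}

\begin{lemma}[Upper bound for $\theta$]\label{lem:thetaupper}
Let $2\le j<s$, and let $0<\eps\le1$ satisfy $\eps^2k\ge8$. Suppose that $a_t\le\eps k/4$ for all $t<j$. If $\theta\ge\eps k$, then
$$
\min\{a_j,b_j\}\le34j^2\Big(\frac2\eps\Big)^{2j}(a_1+1).
$$
\end{lemma}

\begin{proof}
We first show that $u_{t+1}\ge\frac\eps2u_t>0$ for $0\le t<j$. This is clear for $t=0$. For $t\ge1$, we have $c_t=1$. Then \eqref{eq:cosines} and the induction hypothesis give
$$
b_tu_{t+1}\ge\Big(\frac{3\eps k}4-\frac2\eps\Big)u_t\ge\frac{\eps k}2u_t .
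$$
Thus $u_j\ge(\eps/2)^j$.

Let $d(x,y)=j$, and put $M:=\min\{a_j,b_j\}/(a_1+1)$ and $n:=\lfloor M/2\rfloor$. We may assume $n\ge1$. Each of the spheres $S_j(y)$ and $S_{j+1}(y)$ meets at least $M$ of the cliques into which $S_1(x)$ splits. So we can choose sets $X\subseteq S_1(x)\cap S_j(y)$ and $X'\subseteq S_1(x)\cap S_{j+1}(y)$ of size $n$ such that no two vertices of $X\cup X'$ are adjacent. The vector $\xi:=\sum_{v\in X}\hat v-\sum_{v\in X'}\hat v$ satisfies
$$
|\xi|^2=2n(1-u_2),\qquad\langle\xi,\hat y-\hat x\rangle=n\delta_j.
$$
By \eqref{eq:increments}, Cauchy-Schwarz and \eqref{eq:triangle},
$$
n^2\delta_0^2u_j^2\le n^2\delta_j^2\le2n(1-u_2)\cdot2(1-u_j)\le16nj^2\delta_0^2.
$$
Hence $n\le16j^2(2/\eps)^{2j}$. Since $M\le2n+2$, the claim follows.
\end{proof}

We can now prove the main result.

\begin{theorem}[Linear diameter bound]\label{thm:main}
Let $G$ be a distance-regular graph with branching distance $s$ and valency $k\ge(20s)^{20s}$. Suppose that $a_1\le k^{1/7}$ or $c_2\ge2$. Then
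$$
D\le(s-1)k,
$$
with equality if and only if $G$ is the $k$-dimensional hypercube.
\end{theorem}

\begin{proof}
Put $m:=s-1$, and suppose first that $G$ has opposite edges at distance $m$. Then $D\le mk$ by Theorem~\ref{thm:opposite}, and equality requires $s=2$ and $a_1=0$. A triangle-free distance-regular graph with $c_2\ge2$ has Bakry-\'Emery curvature $2$ by \cite[Theorem~4.3]{CHLZ}. If $D=k$, it attains the bound of \cite{LMP}, and so it is the hypercube \cite{LMP2}. Conversely, the hypercube has $s=2$ and $D=k$.

It remains to derive a contradiction when $D\ge mk$ and $G$ has no opposite edges at distance $m$. Lemma~\ref{lem:existence} and \eqref{eq:alarge} then give
\begin{equation}\label{eq:dense}
a_m^2\ge b_m(c_s-1)\qquad\text{and}\qquad a_m\ge\sqrt k/2.
\end{equation}
Let $i:=\lfloor D/4\rfloor$. Then $i\ge D/5\ge sk/10$ and $i+m+3\le D/2$. By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:clarge}
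c_i\ge(k/20)^{2/3}\ge k^{2/3}/8.
\end{equation}

\emph{Case 1: $s\ge3$.} Here $c_2=1$, so $a_1+1\le2k^{1/7}$ and $b_1\ge3k/4$. Since $k\ge2^{210}$, we have
$$
c_ia_m\ge k^{7/6}/16\ge2k^{8/7}\ge(a_1+1)k.
$$
Lemmas~\ref{lem:covering} and~\ref{lem:thetalower} give $\theta\ge\eps k$ with $\eps:=1/(10m)$.

Let $j$ be the least index with $a_j\ge\sqrt k/2$. Then $2\le j\le m$ by \eqref{eq:dense}. For $t<j$, we have $a_t<\sqrt k/2\le\eps k/4$. Also, $\eps^2k\ge8$, and $b_j\ge c_i\ge\sqrt k/2$ by \eqref{eq:monotone} and \eqref{eq:clarge}. Lemma~\ref{lem:thetaupper} now yields
$$
k^{5/14}\le136m^2(20m)^{2m}\le(20s)^{2s}.
$$
This contradicts $k\ge(20s)^{20s}$.

\emph{Case 2: $c_2\ge3$.} Chen \cite{Chen} proved that every distance-regular graph with $c_2\ge3$ satisfies $D\le4k/(a_1+4)$. Since $a_1>0$ by \eqref{eq:dense}, this contradicts $D\ge k$.

\emph{Case 3: $c_2=2$.} Let $d(o,x)=i$, and let $\Lambda$ be the graph induced on $S_1(x)$. It is not complete, and it is regular of valency $\lambda:=a_1\ge\sqrt k/2$. Since $G$ has no induced quadrangle, two non-adjacent vertices of $\Lambda$ have exactly one common neighbor in $\Lambda$. Such a graph is strongly regular \cite[Sections~1.16 and~1.17]{BCN}. Hence every edge of $\Lambda$ lies in a unique maximal clique, all these cliques have the same order $t+1$, and $k=1+\lambda+\lambda(\lambda-t)$.

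Given a maximal clique, there are $(\lambda-t)^2>0$ vertices of $\Lambda$ at distance two from all of its vertices. The common neighbors of such a vertex with the $t+1$ clique vertices are distinct and pairwise non-adjacent. Therefore $t(t+1)\le\lambda$. On the orthogonal complement of the constants, the eigenvalues $\eta$ of $\Lambda$ are roots of $\eta^2-(t-2)\eta-(\lambda-1)$. Both roots have modulus at most $2\sqrt\lambda$. The negative root $\eta_-$ is an eigenvalue, and $\eta_-\le-(\lambda-1)/(2\sqrt\lambda)<-16$.

No edge of $\Lambda$ joins $S_{i-1}(o)$ to $S_{i+1}(o)$. The expander mixing lemma thus gives $b_ic_i\le4k^2/\lambda\le8k^{3/2}$. By \eqref{eq:clarge}, we get $b_i\le64k^{5/6}\le k/2$. So $u_1=\theta/k\ge1/4$ by Lemma~\ref{lem:thetalower}. Let $f$ be a unit eigenvector of $\Lambda$ for $\eta_-$. Then \eqref{eq:triangle} and \eqref{eq:increments} give
$$
0\le\Big|\sum_{v\sim x}f(v)\hat v\Big|^2=1-u_2+\eta_-\delta_1\le4\delta_0+\frac{\eta_-}4\delta_0<0.
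$$
This contradiction completes the proof.
\end{proof}

\begin{corollary}[Linear bounds for fixed branching distance]\label{cor:linear}
Fix $s\ge2$. Consider the distance-regular graphs of valency $k\ge3$ and branching distance $s$ which satisfy $a_1\le k^{1/7}$ or $c_2\ge2$. All of them satisfy $D\le7s(20s)^{10s}k$, and all but finitely many satisfy $D\le(s-1)k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume $k<(20s)^{20s}$. Lemma~\ref{lem:growth} and $c_j\le k$ give $\lfloor D/3\rfloor\le2sk^{3/2}$. Hence $D\le7sk^{3/2}$, which proves the first claim. The second follows because there are only finitely many distance-regular graphs of each valency $k\ge3$ \cite{BDKM}.
\end{proof}

\subsection{Comparison with other discrete diameter bounds}

For $r=1$, inequality \eqref{eq:opposite} becomes $D\le2k/(a_1+2)$. This is Terwilliger's bound for graphs with an induced quadrangle \cite{Ter85}. If also $a_1=0$, it agrees with the bound $2k/K$ of \cite{LMP}. Theorem~\ref{thm:opposite} extends it to even cycles of any length. The idea of testing distance-regularity on one small configuration goes back to \cite{Ter85}. Likewise, the last display in Case~3 is Terwilliger's bound on local eigenvalues (see \cite[Section~4.4]{BCN}).

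Neumaier and Penji\'c \cite[Problem~1.1]{NP} asked for diameter bounds in terms of an initial segment of the intersection numbers. Their bound was followed by those of Chen and Liu \cite{CL} and Chen \cite{Chen}, which use long-scale Ollivier curvature. The most recent of these assumes $c_{r+1}>c_r$ and $a_r\le c_{r+1}$. By Lemma~\ref{lem:existence}, inequality \eqref{eq:opposite} is a bound of the requested kind as soon as
$$
a_r^2<b_r(c_{r+1}-c_r).
$$

\begin{rem}
At a first branching with $c_s=2$, the condition of \cite{Chen} is $a_{s-1}\le2$, whereas ours is $a_{s-1}<\sqrt{b_{s-1}}$. Under the hypotheses of Theorem~\ref{thm:main}, no condition on $a_{s-1}$ is needed for $s\geq3$. Where both apply, the earlier bounds can be stronger. For the initial data of the Foster graph, \eqref{eq:opposite} gives $D\le9$, while \cite{Chen} obtains the sharp value $8$. Moreover, \cite{Chen} proves logarithmic bounds for several ranges of parameters with $c_s\ge3$.
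\end{rem}

\begin{rem}
For fixed $s$, Corollary~\ref{cor:linear} replaces the order $k^{1.441}$ of \cite{BHK} by the order $k$ in the class considered. Hypercubes and doubled Odd graphs show that neither the exponent nor, for $s=2$ and $s=3$, the leading constant $s-1$ can be lowered. Our threshold for $k$ is far from optimal, and the bound of \cite{BHK} remains better when $s$ is large compared to $k$.
\end{rem}

\begin{rem}\label{rem:open}
We have not proved a linear bound for all distance-regular graphs. By Theorem~\ref{thm:main} and Corollary~\ref{cor:everyk}, a graph with $k\ge(20s)^{20s}$ and $D>(s-1)k$ would have
$$
c_2=1,\qquad k^{1/7}<a_1<a_{s-1},\qquad a_{s-1}\ge\sqrt k-1,
$$
and it would contain no isometric even cycle of length at most $(s-1)\sqrt k+2$. Our argument stops here because the neighbors of $x$ in the direction of $o$ in Lemma~\ref{lem:covering} might lie in a few large cliques.
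\end{rem}

\end{document}
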